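# Persistent homology over all fields in matrix multiplication time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey and Tinarrage compute the barcodes of a filtration with $N$ simplices and dimension $\ell$, over all fields at once, in $O(N^3\log(\ell+1))$ arithmetic operations. Their operands can have $\Theta(N)$ bits, and factoring an integer counts as one operation. We solve the problem in expected $\tilde O(N^\omega)$ *bit* operations, without factoring, where $\omega$ is an exponent of matrix multiplication. We also give a deterministic algorithm using $O(N^\omega)$ arithmetic operations. The same bounds hold for deciding field independence.

## 1. Introduction

Consider a filtration, not necessarily simplex-wise, of a simplicial complex with $N$ simplices and dimension $\ell$. Its barcode over a field depends only on the characteristic. A prime $p$ is *exceptional* if the barcodes over $\mathbb F_p$ and $\mathbb Q$ differ.

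Fix $\omega\in(2,3]$ such that $n\times n$ matrices over any commutative ring can be multiplied in $O(n^\omega)$ ring operations. For example, $\omega=2.373$ is allowed [AW]. The notation $\tilde O$ hides polylogarithmic factors.

### Previous results

Over one fixed field, the barcode can be computed in $O(N^\omega)$ field operations [MMS]. Boissonnat and Maria [BM] treat a prescribed list of primes in one pass. Obayashi and Yoshiwaki [OY] test field independence of simplex-wise filtrations in $O(N^3)$ operations.

To our knowledge, the best results for all fields are those of Dey and Tinarrage [DT, §2.2.3]. They compute all barcodes in $O(N^3\log(\ell+1))$ operations. They decide field independence of arbitrary filtrations in $O(N^3\log N\log(\ell+1))$ operations. Rational arithmetic, gcds and integer factorization each have unit cost. The operands are ratios of minors, so the resulting bit bound is $\tilde O(N^4)$ plus the cost of factoring.

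### New results

Listing the exceptional primes is at least as hard as factoring. Indeed, Newman [Ne] turns an integer $M$ into a 2-complex with $O(\log M)$ simplices whose only homological torsion is $\mathbb Z/M$. The exceptional primes of its one-step filtration are the prime factors of $M$. We therefore leave the primes grouped.

**Definition.** An *atlas* of a filtration consists of its rational barcode, pairwise coprime integers $q_1,\dots,q_t\ge2$, and for each $q_i$ a list of bars to delete and insert, with nonzero net effect. If a prime $p$ divides $q_i$, the $i$th list turns the rational barcode into the barcode over $\mathbb F_p$. Primes dividing no $q_i$ are not exceptional.

**Theorem A.** A Las Vegas algorithm computes an atlas in expected $\tilde O(N^\omega)$ bit operations.

**Theorem B.** A deterministic algorithm computes an atlas in $O(N^\omega)$ arithmetic operations on integers of $O(N\log(\ell+2))$ bits. The operations are $+,-,\times$, comparison, division with remainder and extended gcd.

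The barcode in degree $d$ is field-independent exactly when no list has a net effect in degree $d$. So **field independence is decidable within both bounds**. If factorization has unit cost, as in [DT], factoring the $q_i$ lists the exceptional primes within the bound of Theorem B.

| | [DT] | This paper |
|---|---|---|
| All barcodes, deterministic, arithmetic operations | $O(N^3\log(\ell+1))$ | $O(N^\omega)$ |
| Field independence, deterministic, arithmetic operations | $O(N^3\log N\log(\ell+1))$ | $O(N^\omega)$ |
| Either problem, bit operations | $\tilde O(N^4)$ plus factoring | expected $\tilde O(N^\omega)$ |

Up to logarithmic factors, Theorem A matches the bound of [MMS] for the single field $\mathbb F_2$. It follows from Theorem 12, which computes the pivots (equivalently, the rank profile matrix [DPS]) of any integer matrix modulo all primes. The constants are large, and we make no claim about practical speed.

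### Method

We split the columns into a constant number of blocks. The subproblem for a block depends on $p$. We encode all these subproblems in one integer linear system (Section 7). We then compress that system to a smaller dimension with proportionally longer entries (Section 5). Compression preserves its meaning modulo all but a few primes, which are handled directly. Since $\omega>2$, trading dimension for length makes the cost of the recursion decrease geometrically.

We build on the observation of [DT] that Hadamard's inequality limits the total change of the pivots over all primes. The trade between dimension and length is standard in exact linear algebra [BLS, LS].

## 2. Conventions and tools

Logarithms are binary, and $[n]=\{1,\dots,n\}$. The letter $p$ denotes $0$ or a prime, and $\mathbb F_0=\mathbb Q$. Note that $0$ divides no positive integer. *Length* means number of bits. *Time* means bit operations on a random access machine. All randomized algorithms below are always correct.

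An integer matrix has *size* $(n,\beta)$ if it has at most $n$ rows and columns, its entries have length at most $\beta$, and $\beta\ge\log 2n$. By Hadamard's inequality, its minors have length $O(n\beta)$.

We use the following results.

**(T1)** Integer arithmetic, extended gcds, simultaneous reduction by several moduli, and Chinese remaindering take quasi-linear time [GG]. So does computing a *coprime base* of a list of positive integers [Be]. This is a set of pairwise coprime integers $\ge2$, each dividing some input, together with an expression of every input as a product of their powers.

For a matrix $M$ of size $(m,\beta)$, each of the following can be computed in expected time $\tilde O(m^\omega\beta)$.

**(T2)** The rank of $M$ over $\mathbb Q$ [St].

**(T3)** If $M$ is nonsingular of order $m$: its invariant factors $s_1,\dots,s_m$, numbered so that $s_{i+1}\mid s_i$, and integer columns $v_i$ and rows $u_i$ with entries in $[0,s_i)$ such that
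$$M^{-1}\equiv\sum_i v_iu_i/s_i \pmod 1 .$$
This is the outer product adjoint formula [BLS, §9]. We put $s_{m+1}=1$.

**(T4)** If $M$ is nonsingular: its Hermite form $MU$, which is lower triangular with positive diagonal, where $U$ is unimodular [LS, Theorem 1]. We need only the diagonal.

Theorem B uses only (T1).

A matrix of size $(n,\beta)$ can be multiplied in time $\tilde O(n^\omega\beta)$ by $O(n)$ vectors whose maximal entry lengths sum to $O(n\beta)$. To do so, cut them into $O(n)$ vectors of $\beta$-bit digits. We use this without further comment.

**Tables.** A *table* for a function $f$ of $p$ consists of $f(0)$ and a list of pairwise coprime *moduli* $q\ge2$, each with a value $f(q)$. It asserts that $f(p)=f(q)$ if $p\mid q$, and that $f(p)=f(0)$ if $p$ divides no modulus. Its *weight* is $\sum_q\log q$.

A bounded number of tables can be *merged* into a table for the tuple of functions, by taking a coprime base of their moduli. Each new modulus divides every old modulus to which it is not coprime. The new moduli dividing an old modulus $q$ have product dividing $q$. Thus the new weight is at most the total old weight $w$. Merging takes time $\tilde O(w+1)$, with values stored as pointers.

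## 3. Pivots

For a vector $v$ over a field, let $\operatorname{lead}v$ be the index of its first nonzero coordinate, with $\operatorname{lead}0=\infty$. For a subspace $V$, let $\operatorname{lead}V$ be the set of leads of its nonzero vectors. An echelon basis shows that restriction to these coordinates is an isomorphism on $V$, so $|\operatorname{lead}V|=\dim V$. If $V$ is the column span of a matrix, then $\operatorname{lead}V$ indexes the rows that are not in the span of earlier rows.

For a matrix $A$, let $V_j$ be the span of its first $j$ columns, and put $I_j=\operatorname{lead}V_j$. The $j$th *pivot* is
$$\pi(j)=\max\{\operatorname{lead}(Ax):\ x_j=1,\ x_i=0\text{ for }i>j\}.$$
We have $\pi(j)=\infty$ exactly when $V_j=V_{j-1}$. Otherwise $I_j=I_{j-1}\sqcup\{\pi(j)\}$, because a leading entry with index in $I_{j-1}$ could be cancelled. For an integer matrix read over $\mathbb F_p$, we write $\pi_p(j)$, $V_j^p$ and $I_j^p$.

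Call an integer matrix *primitive* if its columns are independent over every field. Appending an identity matrix below $A$ makes it primitive. This preserves the finite pivots and moves the infinite ones into the new rows.

**Lemma 1.** Refine the filtration to a simplex-wise one, and let $A$ be its boundary matrix with the rows reversed. From tables for the $N$ functions $p\mapsto\pi_p(j)$, of total weight $w$, an atlas can be computed in time $\tilde O(w+N)$.

*Proof.* In a reduced boundary matrix, the nonzero columns have distinct lowest nonzero positions. So column $j$ is zero if $\pi(j)=\infty$, and otherwise its lowest position is $N+1-\pi(j)$. By the standard pairing [CEM], the pairs $(N+1-\pi(j),j)$ give the finite bars, and the unpaired indices give the infinite bars.

Take a coprime base of all the moduli. There are at most $w$ incidences between moduli and base elements. They list, for each base element, the pairs to delete and insert. Only indices occurring in those pairs can change between paired and unpaired, so we also obtain the changes to the infinite bars. Restore the original filtration indices, drop empty bars, and cancel equal insertions and deletions by sorting. Discard base elements whose list becomes empty. ∎

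Suppose now that $A$ has independent columns. Let $a<b$ and $J=I_b\setminus I_a$, and write $A_{(a,b]}$ for columns $a+1,\dots,b$. Define a matrix $H$ by
$$Hx=\text{the unique vector of }A_{(a,b]}x+V_a\text{ that vanishes on }I_a. \tag{1}$$
For a strictly increasing map $\sigma:J\to[r]$, let $P_\sigma$ be the $r$-row matrix with ones at the positions $(\sigma(i),i)$ and zeros elsewhere.

**Lemma 2.** The $j$th pivot of $H$ is $\pi(a+j)$. The $j$th pivot of $P_\sigma H$ is $\sigma(\pi(a+j))$.

*Proof.* Let $x\ne0$. Then $Hx$ is a nonzero vector of $V_b$ vanishing on $I_a$, so its lead lies in $J$. Hence $\operatorname{lead}(P_\sigma Hx)=\sigma(\operatorname{lead}Hx)$. A nonzero $w\in V_a$ has its lead in $I_a$, so $\operatorname{lead}(Hx+w)\le\operatorname{lead}Hx$. The maximum defining $\pi(a+j)$ is therefore attained at a vector $Hx$. ∎

The next lemma refines the triangularization argument in the amortized analysis of [DT].

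**Lemma 3.** Let $E$ be primitive, with column span $V^p$ over $\mathbb F_p$, and put $I^p=\operatorname{lead}V^p$. Let $F$ be the nonsingular matrix formed by the rows $I^0$ of $E$. Let $(h_i)_{i\in I^0}$ be the diagonal of its Hermite form $FU$. Put
$$T^p=\{i\in I^0:p\mid h_i\},\qquad Y^p=E\cdot\ker_{\mathbb F_p}(\operatorname{diag}(h)F).$$
Then $\dim Y^p=|T^p|$ and $I^p=(I^0\setminus T^p)\sqcup\operatorname{lead}Y^p$. In particular, $I^p=I^0$ if $p\nmid\det F$.

*Proof.* The column of $EU$ indexed by $i\in I^0$ has its rational lead in $I^0$. By triangularity that lead is $i$, and the entry there is $h_i$. Hence $I^0\setminus T^p\subseteq I^p$.

The space $Y^p$ consists of the vectors of $V^p$ that vanish on $I^0\setminus T^p$. These coordinates are independent on $V^p$, so $\dim Y^p=|T^p|$. Its leads lie in $I^p\setminus(I^0\setminus T^p)$, which has exactly $|T^p|$ elements. ∎

We can eliminate modulo all prime factors of an integer at once. The following lemma combines the partial inverses of [BM] with pivot-free block recursion as in [Ma].

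**Lemma 4.** Let $Q\ge2$, and let $E$ be an $n\times k$ matrix over $\mathbb Z/Q$ with independent columns modulo every prime $p\mid Q$. One can compute matrices $\Theta$ and $W$ such that, modulo every such $p$,

- row $j$ of $\Theta$ is the unit vector of index $\pi_p(j)$, and
- $W=(\Theta E)^{-1}$.

This takes $O(nk^{\omega-1}+nk\log\log 4Q)$ arithmetic operations on integers of length $O(\log Q)$.

*Proof.* For a residue $e$, take the least $t\geq 0$ with $2^t\ge\log Q$. Then $Q'=Q/\gcd(Q,e^{2^t}\bmod Q)$ is the largest divisor of $Q$ coprime to $e$. Let $e^*$ be an inverse of $e$ modulo $Q'$. Modulo a prime $p\mid Q$, the product $ee^*$ is $0$ if $p\mid e$ and $1$ otherwise.

If $k=1$ and $E$ has entries $e_i$, take
$$\Theta_{1i}=e_ie_i^*\prod_{i'<i}(1-e_{i'}e_{i'}^*),\qquad W=\sum_i\Theta_{1i}e_i^*.$$

If $k>1$, split $E=(E_1\ E_2)$ into halves. Compute $\Theta_1,W_1$ for $E_1$. Then compute $\Theta_2,W_2$ for $H=E_2-E_1W_1\Theta_1E_2$. Modulo each $p$, this is the matrix (1). By Lemma 2, stacking $\Theta_1$ on $\Theta_2$ gives $\Theta$. The Schur complement of $\Theta_1E_1$ in $\Theta E$ is $\Theta_2H$, so the block inversion formula gives $W$ from $W_1$ and $W_2$. The work outside the two calls is $O(nk^{\omega-1})$. Since $\omega>2$, the bound follows. ∎

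For $p\mid Q$, we have $\pi_p(j)=i$ exactly when $p\mid\gcd(Q,\Theta_{ji}-1)$. For fixed $j$, these gcds are pairwise coprime divisors of $Q$. So Lemma 4 gives each column a table of weight at most $\log Q$, with the value "undetermined" when $p\nmid Q$.

## 4. Proof of Theorem B

Let $A$ be the matrix of Lemma 1 with the identity appended. Its columns have norm at most $\sqrt{\ell+2}$, so its minors have length $O(N\log(\ell+2))$. Put $\Delta_j=|\det A[I_j^0,[j]]|$ and $\Delta_0=1$.

Over a field, let $S_{a,b}$ consist of the rows $I_b\setminus I_a$ of the matrix (1). It is the Schur complement of $A[I_a,[a]]$ in $A[I_b,[b]]$. Let $\Lambda_{a,b}$ be the $0/1$ matrix whose rows are the binary expansions of the elements of $I_b\setminus I_a$, in increasing order.

Bisect $(0,N]$ recursively. At a node $(a,b]$ with midpoint $c$, put $m=b-a$ and split $S_{a,b}=(S_1\ S_2)$ at $c$. Let $\Theta,W$ be as in Lemma 4 for $S_1$. Let $P_1$ select the pivot rows of $S_1$ and let $P_2$ select the other rows, both in increasing order. By (1) and Lemma 2,
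$$\begin{aligned}S_{a,c}&=P_1S_1,& S_{c,b}&=P_2(S_2-S_1W\Theta S_2),\\ \Lambda_{a,c}&=P_1\Lambda_{a,b},& \Lambda_{c,b}&=P_2\Lambda_{a,b}.\end{aligned}\tag{2}$$

The selections need no branching. The column sums $\epsilon_i$ of $\Theta$ indicate the pivot rows. The entry $(P_1)_{ti}$ is the coefficient of $z^{t-1}$ in
$$\epsilon_i\prod_{i'<i}(1-\epsilon_{i'}+\epsilon_{i'}z).$$
Replacing $\epsilon$ by $1-\epsilon$ gives $P_2$. This costs $O(m^2)$ ring operations. The data at the root are obtained in the same way, by selecting the pivot rows of $A$.

**First pass.** Apply (2) over $\mathbb Q$ at every node. The recursion of Lemma 4 applies with $e^*=1/e$ and $0^*=0$. The total cost is $O(N^\omega)$. The leaves give all the $\Delta_j$, since $|S_{j-1,j}|=\Delta_j/\Delta_{j-1}$.

Each matrix in this pass is formed by boundedly many sums and products of $0/1$ matrices and blocks of Schur complements in $A$ or of their inverses. The entries of such a block are, up to sign, minors of $A$ divided by one common minor. We multiply matrices by clearing denominators and working modulo a large enough power of two. All operands then have the stated length.

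**Second pass.** At the node $(a,b]$ we keep integer matrices, reduced modulo $\Delta_a\Delta_b$, that are congruent to $S^p_{a,b}$ and $\Lambda^p_{a,b}$ modulo each prime $p\mid\Delta_a\Delta_b$.

For every other prime, Lemma 3 gives $I_a^p=I_a^0$ and $I_b^p=I_b^0$. For those primes the two matrices are the reductions of the rational ones. Let $Q'$ be the largest divisor of $\Delta_c$ coprime to $\Delta_a\Delta_b$. Reduce the rational matrices modulo $Q'$ and apply Chinese remaindering. The result is correct modulo every prime dividing $\Delta_a\Delta_b\Delta_c$.

Now apply Lemma 4 and (2) modulo $\Delta_a\Delta_bQ'$. This gives the data for both children in $O(m^\omega+m^2\log N)$ operations. If the modulus is $1$, there is nothing to do.

At the leaf $(j-1,j]$, the single row of $\Lambda$ encodes $\pi_p(j)$. For each $i\le2N$, subtract the binary expansion of $i$ entrywise, and take the gcd of all the differences and $\Delta_{j-1}\Delta_j$. This gives a table for $\pi_p(j)$ of weight at most $\log(\Delta_{j-1}\Delta_j)$.

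The total cost is $O(N^\omega+N^2\log N)=O(N^\omega)$. The tables have total weight $\tilde O(N^2)$, so Lemma 1 finishes within the same bound. ∎

## 5. Compressing a linear system

We borrow the language of linear systems theory [Ro]. A *system* is a triple $(M,B,C)$ of integer matrices with $M$ square. It stands for the equations
$$Mz=Bx,\qquad y=Cz,$$
with inputs $x$, unknowns $z$ and outputs $y$. It has size $(m,\beta)$ if all three matrices do. It is *regular* if $\det M\ne0$.

Its *relation* over $\mathbb F_p$ is the set of pairs $(x,y)$ for which some $z$ solves the equations. It *computes* a matrix $S$ over $\mathbb F_p$ if this relation is the graph of $S$. The matrix $M$ may be singular modulo $p$. We often specify a system by listing as many equations as unknowns, with the outputs among the unknowns.

**Lemma 5.** Suppose that a system with $m$ unknowns computes $S$ over $\mathbb F_p$. Then the $(m+j)$th pivot over $\mathbb F_p$ of its *bordered matrix*
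$$G=\begin{pmatrix}M&-B\\C&0\end{pmatrix}$$
is $m$ plus the $j$th pivot of $S$.

*Proof.* Fix $x$. The vector $G\binom zx$ has lead greater than $m$ exactly when $Mz=Bx$. Such a $z$ exists, and the vector is then $\binom0{Sx}$. Now maximize over $x$. ∎

The next lemma is a form of partial linearization; compare [BLS, §4].

**Lemma 6.** In a set of integer linear equations, mark some unknowns and some equations, each with a bound $\lambda$ on the length of its coefficients. Suppose all other coefficients have length at most $\beta$. By adding at most $\sum\lambda/\beta$ unknowns and equally many equations, we can make all coefficients at most $2^\beta$ in absolute value. Over every field, forgetting the new unknowns is a bijection between the solution sets.

*Proof.* Put $X=2^\beta$ and $d=\lceil\lambda/\beta\rceil$. For a marked unknown $\alpha=\alpha_0$, add the equations $\alpha_e=X\alpha_{e-1}$ for $0<e<d$, and expand its coefficients in base $X$. Then write each marked equation as $\sum_{e<d}X^e\phi_e=0$, where the linear forms $\phi_e$ have short coefficients. Replace it by $w_e=\phi_e+Xw_{e+1}$ for $0\le e<d$, where $w_0=w_d=0$ and $w_1,\dots,w_{d-1}$ are new. In both cases the new unknowns are determined by the old ones, and eliminating them restores the old equations. ∎

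**Lemma 7.** In (T3), the map $w\mapsto(u_iw)_i$ induces an isomorphism $\mathbb Z^m/M\mathbb Z^m\to\bigoplus_i\mathbb Z/s_i$. For a prime $p$, the $v_i$ with $p\mid s_i$ form a basis of $\ker_{\mathbb F_p}M$.

*Proof.* Compose this map with $\psi:(t_i)\mapsto\sum_it_iv_i/s_i\in(\mathbb Q/\mathbb Z)^m$. The composite is $w\mapsto M^{-1}w$. Its kernel is $M\mathbb Z^m$, and its image has order $|\det M|=\prod s_i$. So the first map is onto, and $\psi$ is an isomorphism onto $M^{-1}\mathbb Z^m/\mathbb Z^m$. This proves the first claim.

The map $z\mapsto z/p$ identifies $\ker_{\mathbb F_p}M$ with the subgroup of $M^{-1}\mathbb Z^m/\mathbb Z^m$ killed by $p$. Through $\psi$, that subgroup has the basis $\{v_i/p:p\mid s_i\}$. ∎

**Proposition 8 (compression).** Consider a regular system of size $(m,\beta)$ with at most $r\le m$ inputs and at most $r$ outputs. In expected time $\tilde O(m^{\omega+1}\beta/r)$ one can compute

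- a positive integer $s$ of length $O(m\beta/r)$, and
- a system of size $(3r,O(m\beta/r))$

such that the two systems have the same relation over $\mathbb F_p$ for every $p\nmid s$, including $p=0$.

*Proof.* By adding equations $z_i=0$, assume that $M$ has order $m$.

**Step 1: make the rational input-output matrix small.** Choose a matrix $R$ with independent uniform entries in $[6r^2]$, and substitute $x'=x+Ry$. Over every field, this invertible substitution turns the relation into that of $(M_1,B,C)$, where $M_1=M+BRC$. The matrix $M_1$ has size $(m,O(\beta))$.

Call $R$ *good* if $M_1$ is nonsingular and all entries of $S'=CM_1^{-1}B$ have absolute value at most $1$. We claim that $R$ is good with probability at least $1/2$. The argument is in the spirit of smoothed analysis [SST].

The polynomial $f(R)=\det M_1$ is affine in each entry of $R$, and $f(0)\ne0$. By the Schwartz–Zippel lemma it vanishes with probability at most $1/6$. Now fix all entries except $R_{ij}=t$, and write $f=\alpha t+\alpha'$. Where $f\neq0$, Jacobi's formula gives
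$$S'_{ji}=\frac{\partial f/\partial t}{f}=\frac{\alpha}{\alpha t+\alpha'}.$$
This exceeds $1$ in absolute value for at most two integers $t$. A union bound over the entries adds at most $1/3$, proving the claim.

Test nonsingularity by (T2), and restart if it fails.

**Step 2: keep the $r$ largest invariant factors.** Apply (T3) to $M_1$. Compute the rows $b_i=u_iB\bmod s_i$ and the columns $c_i=Cv_i\bmod s_i$. Then
$$S'\equiv\sum_{i\le m}c_ib_i/s_i\pmod1. \tag{3}$$
Put
$$s=s_{r+1},\qquad \gamma=\lceil r^{-1}\log|\det M_1|\rceil+\lceil\log8r\rceil,\qquad X=2^\gamma.$$
Then $\gamma=O(m\beta/r)$. Also $s\le X$, because $s^{r+1}\le|\det M_1|$. Let $d_i$ be the number of base-$X$ digits of $s_i$. Since $d_i\le1+(\log s_i)/\gamma$, we have $\sum_{i\le r}d_i\le2r$.

**Step 3: present each kept factor with short entries.** Fix $i\le r$. Put $d=d_i$ and $\eta_i=(1,X,\dots,X^{d-1})$. Let $L_i$ be the $d\times d$ matrix whose columns are $Xe_t-e_{t+1}$ for $1\le t<d$, followed by the digit vector of $s_i$. Here the $e_t$ are unit vectors. The first $d-1$ columns generate the kernel of $\eta_i:\mathbb Z^d\to\mathbb Z$. Hence $\eta_i$ induces an isomorphism
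$$\mathbb Z^d/L_i\mathbb Z^d\cong\mathbb Z/s_i. \tag{4}$$

Let $B_i$ be the matrix of digits with $\eta_iB_i=b_i$. Let $F_i$ be the entrywise fractional part of $c_i\eta_i/s_i$, and put $C_i=F_iL_i$. This is an integer matrix, because $\eta_iL_i\equiv0\pmod{s_i}$. The columns of $L_i$ have $1$-norm at most $2rX\le X^2/4$, which also bounds the entries of $C_i$.

We do not compute $F_i$ exactly. One division per entry gives the first $d+1$ base-$X$ digits of $c_i/s_i$ after the point. Digits $t$ and $t+1$ approximate column $t$ of $F_i$ within $X^{-2}$. Multiplying this approximation by $L_i$ gives $C_i$ within $1/4$, and we round. Since $L_i$ has $O(d)$ nonzero entries, this takes time $\tilde O(rd\gamma)$.

Put $L=\operatorname{diag}(L_1,\dots,L_r)$. Stack the $B_i$ into $B'$, and put $C'=(C_1\cdots C_r)$. Then
$$C'L^{-1}B'=\sum_{i\le r}F_iB_i\equiv\sum_{i\le r}c_ib_i/s_i\pmod 1.$$

**Step 4: compute the remainder.** Since $s_i\mid s$ for $i>r$, equation (3) shows that
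$$Z=s\,(S'-C'L^{-1}B')$$
is an integer matrix. If $R$ is good, its entries are at most $X(1+2rX)\le X^3$ in absolute value.

The least prime $P\nmid\det M_1$ is $O(m\beta)$, by Chebyshev's bound. By (4), it does not divide $\det L$. Invert $M_1$ and $L$ modulo $P$, and lift the inverses by Newton iteration to the least power of $P$ exceeding $2X^3$. Take the residues of least absolute value as a candidate $\tilde Z$ for $Z$. The candidate is correct exactly when
$$\begin{pmatrix}M_1&0&B\\0&L&B'\\sC&-sC'&\tilde Z\end{pmatrix}$$
has the same rank as $\operatorname{diag}(M_1,L)$. Test this by (T2), and restart if it fails.

Every good $R$ passes. All matrices in this step have size $(O(m),O(m\beta/r))$. So the expected time is as claimed.

We output $s$ and the following system, which has at most $3r$ unknowns $(z',y)$:
$$Lz'=B'(x+Ry),\qquad sy=sC'z'+Z(x+Ry).$$

**Step 5: the relations agree.** In the coordinates $(x',y)$, and for $p\nmid s$, both systems have the form
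$$\hat Mz=\hat Bx',\qquad y=\hat Cz+\hat Dx',\qquad\text{with}\quad \hat C\hat M^{-1}\hat B+\hat D=S'.$$
The two quadruples are $(M_1,B,C,0)$ and $(L,B',C',Z/s)$. Over $\mathbb Q$, both relations are the graph of $S'$.

Let $p\nmid s$ be prime, and let $x',y$ be integer vectors. An integer vector $z$ solves the first equation modulo $p$ exactly when $\hat Mz=\hat Bx'+pw$ for an integer vector $w$. In that case $\hat Cz+\hat Dx'=S'x'+p\,\hat C\hat M^{-1}w$. So $(x',y)$ lies in the relation modulo $p$ exactly when some integer vector $w$ satisfies
$$\hat Bx'+pw\in\operatorname{im}_{\mathbb Z}\hat M,\qquad (y-S'x')/p-\hat C\hat M^{-1}w\ \text{ is $p$-integral}.$$

For the first quadruple, put $t_i=u_iw$ and use Lemma 7. For the second, split $w$ into blocks $w_i$, put $t_i=\eta_iw_i$ and use (4). In both cases the condition says that there are $t_i\in\mathbb Z/s_i$ with
$$b_ix'+pt_i\equiv0\pmod{s_i}\ \text{ for all }i,\qquad (y-S'x')/p-\sum_ic_it_i/s_i\ \text{ is $p$-integral}.$$
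The index ranges over $i\le m$ in the first case and over $i\le r$ in the second.

For $i>r$, the prime $p$ does not divide $s_i$. The $i$th congruence is then always solvable, and $c_it_i/s_i$ is $p$-integral. The two conditions are therefore equivalent. ∎

## 6. The lead set of a column span

We use the following recursion twice. For an absolute constant $c\ge1$ and an integer parameter $\nu$, a problem of size $(n,\beta)$ with $n\ge\nu$ is reduced to at most $\nu$ problems of size $(cn/\nu,\ c\nu\beta)$. For fixed $\nu$, the reduction and the base cases $n<\nu$ take expected time $\tilde O(n^\omega\beta)$. Fix $\nu$ so large that
$$c^{\omega+1}\nu^{2-\omega}\le1/2. \tag{5}$$
Then the dimension at least halves at each level, and so does the sum of $n^\omega\beta$ over the level. In particular, the logarithmic factors are bounded uniformly in terms of those at the root. The total expected time is $\tilde O(n^\omega\beta)$.

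A random prime finds the rational lead set with good probability. The next lemma finds it with certainty.

**Lemma 9.** For a matrix of size $(n,\beta)$, the lead set of its rational column span can be computed in expected time $\tilde O(n^\omega\beta)$.

*Proof.* After transposing, the task is to find the columns of a matrix $A$ that lie in the rational span of earlier columns. These are the $j$ with $\pi_0(j)=\infty$. For $n<\nu$, use Gaussian elimination. Otherwise split the columns into at most $\nu$ blocks $(a,b]$ of width at most $r=\lceil n/\nu\rceil$.

For each block, compute $\dim V_a^0$ and $\dim V_b^0$ by (T2). Choose a random prime $P$ among the first $O(n\beta)$ primes. Compute the pivots modulo $P$ by Lemma 4, with the identity appended. Repeat until both dimensions are correct modulo $P$. It suffices that $P$ divide neither of two fixed nonzero minors, so the expected number of trials is $O(1)$.

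Let $U$ be the set of columns $j\le a$ with finite pivot modulo $P$. The matrix $A[I_a^P,U]$ is invertible modulo $P$, hence over $\mathbb Q$. So the columns $A_U$ form a basis of $V_a^0$. Likewise, restriction to $I_b^P$ is injective on $V_b^0$.

If $I_b^P=I_a^P$, every column in the block depends on earlier ones. Otherwise, write $v$ for $A_Uu+A_{(a,b]}x$, and consider the equations
$$v|_{I_a^P}=0,\qquad y=v|_{I_b^P\setminus I_a^P}$$
in the unknowns $(u,y)$. They form a regular system of size $(n,\beta)$. Over $\mathbb Q$ it computes a matrix $S$ with $Sx=0$ exactly when $A_{(a,b]}x\in V_a^0$. Thus column $a+j$ of $A$ depends on earlier columns exactly when column $j$ of $S$ does.

Compress this system by Proposition 8 and recurse on its bordered matrix, which has size $(4r,O(\nu\beta))$. Lemma 5 gives the answer for the block. This is the recursion described above. ∎

**Proposition 10.** Let $E$ be primitive of size $(n,\beta)$, and let $I^p$ be the lead set of its column span over $\mathbb F_p$. In expected time $\tilde O(n^\omega\beta)$ one can compute a table for $p\mapsto I^p$ whose moduli satisfy
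$$\sum_q\bigl(1+|I^q\setminus I^0|\bigr)\log q=O(n\beta). \tag{6}$$

*Proof.* We use the notation of Lemma 3. Compute $I^0$ by Lemma 9 and the $h_i$ by (T4). We have $\sum\log h_i=\log|\det F|=O(n\beta)$.

Apply Lemma 6 to the equations $\operatorname{diag}(h)Fz=0$, marking all of them. This gives a nonsingular matrix $F'$ of size $(O(n),O(\beta))$. Over every field, its kernel projects isomorphically onto that of $\operatorname{diag}(h)F$.

Apply (T3) to $F'$. Restrict each $v_i$ to the original unknowns and multiply it by $E$, obtaining a vector $y_i$. Let $Q_t$ be the largest divisor of $s_t$ coprime to $s_{t+1}$. By Lemma 7, if $p\mid Q_t$ then $y_1,\dots,y_t$ is a basis of $Y^p$. If $p$ divides no $Q_t$, then $Y^p=0$.

The $Q_t$ are pairwise coprime, and $\prod_{t\ge i}Q_t$ divides $s_i$. Hence
$$\sum_tt\log Q_t\le\sum_i\log s_i=O(n\beta).$$
Reducing every $y_i$ modulo all $Q_t>1$ with $t\ge i$ takes total time $\tilde O(n^2\beta)$. For each $Q_t>1$, apply Lemma 4 to $(y_1\cdots y_t)$ modulo $Q_t$. The total time is
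$$\tilde O\Bigl(\sum_t n\,t^{\omega-1}\log Q_t\Bigr)=\tilde O\Bigl(n^{\omega-1}\sum_tt\log Q_t\Bigr)=\tilde O(n^\omega\beta).$$
The resulting tables determine $\operatorname{lead}Y^p$ and have total weight $O(n\beta)$.

Take a coprime base of their moduli together with all the $h_i$. The primes dividing a base element $q$ share the same $T^p$ and $\operatorname{lead}Y^p$. By Lemma 3 they share the same $I^p$. All other primes have $I^p=I^0$. There are $O(n\beta)$ base elements, so writing out the sets takes time $\tilde O(n^2\beta)$.

Each base element $q$ divides some $h_i$ or some $Q_t$. Since $|T^p|=\dim Y^p$, in either case $T^q$ is nonempty. Moreover $q\mid h_i$ for every $i\in T^q$. Thus $\prod_q q^{|T^q|}$ divides $\det F$. Since $|I^q\setminus I^0|\le|T^q|$, this proves (6). ∎

## 7. One system for all characteristics

**Proposition 11.** Let $A$ be primitive of size $(n,\beta)$, and let $(a,b]$ be a block of $\mu=b-a$ columns. Put $J^p=I_b^p\setminus I_a^p$. In expected time $\tilde O(n^\omega\beta)$ one can compute

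- a table of weight $O(n\beta)$ for strictly increasing maps $\sigma_p:J^p\to[3\mu]$, and
- a regular system of size $(O(n),O(\beta))$ with $\mu$ inputs and $3\mu$ outputs

such that, over every $\mathbb F_p$, the system computes a matrix whose $j$th pivot is $\sigma_p(\pi_p(a+j))$.

*Proof.* Apply Proposition 10 to the first $a$ columns and to the first $b$ columns, and merge the two tables. Put $\delta_q=|I_a^q\setminus I_a^0|+|I_b^q\setminus I_b^0|$. By (6) and the properties of merging,
$$\sum_q(1+\delta_q)\log q=O(n\beta). \tag{7}$$

**Step 1: choose $\sigma_q$ close to $\sigma_0$.** We leave gaps, as in sparse tables [IKR]. Let $\sigma_0$ send the $t$th element of $J^0$ to $2t$.

Fix $q$. Call the elements of $J^0$ *old* and those of $J^q\setminus J^0$ *new*. A new element lies in $I_b^q\setminus I_b^0$ or in $I_a^0\setminus I_a^q$. So the number $\kappa$ of new elements is at most $\min(\delta_q,\mu)$.

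Assign positions to the elements of $J^0\cup J^q$ in increasing order, starting after position $0$. A new element takes the next position. The $t$th old element takes the larger of $2t$ and the next position. Let $\sigma_q$ be the restriction of this assignment to $J^q$.

Write $2t+e_t$ for the position of the $t$th old element, with $e_0=0$. Let $n_t$ count the new elements directly preceding it. Then $e_t=\max(0,e_{t-1}+n_t-1)$, so
$$e_t+\mathbf 1_{e_t>0}\le e_{t-1}+n_t.$$
Summing over $t$ shows that at most $\kappa$ old elements are displaced. It also gives $e_\mu\le\sum_t n_t$, so every position is at most $2\mu+\kappa\le3\mu$.

There are $\kappa$ new elements, $\kappa$ old elements missing from $J^q$, and at most $\kappa$ displaced elements. Hence $P_{\sigma_q}$ and $P_{\sigma_0}$ differ in at most $4\kappa$ rows.

Let $\Pi_p$ be the matrix whose first $a$ rows are the unit vectors indexed by $I_a^p$ and whose last $3\mu$ rows form $P_{\sigma_p}$. Order the first $a$ rows so that each element of $I_a^p\cap I_a^0$ uses the same row as in $\Pi_0$. Then $\Pi_q$ differs from $\Pi_0$ in $k_q\le\min(5\delta_q,3n)$ rows.

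By (1), the equations
$$v=A_{(0,a]}u+A_{(a,b]}x,\qquad \Pi_pv=\binom0y \tag{8}$$
have a unique solution $(u,v,y)$ over $\mathbb F_p$ for each $x$, and $y=P_{\sigma_p}Hx$. By Lemma 2, the matrix $P_{\sigma_p}H$ has the required pivots. It remains to express (8) by equations that do not depend on $p$.

**Step 2: switch on the corrections only at the right primes.** Write
$$\Pi_q-\Pi_0=\sum_{t\le k_q}f_{q,t}\,g_{q,t},$$
with one product of a unit column and a row for each differing row. For $t\le\max_qk_q$, put $Q_t=\prod_{q:\,k_q\ge t}q$. By (7),
$$\sum_t\log Q_t=\sum_qk_q\log q=O(n\beta).$$
Use Chinese remaindering to find vectors $f_t,g_t$ with entries in $[0,Q_t)$ that are congruent to $f_{q,t},g_{q,t}$ modulo each $q$ with $k_q\ge t$. This takes time $\tilde O(n^2\beta)$.

Consider the following equations in the unknowns $u,v,y,\alpha_t,\alpha'_t$:
$$\begin{aligned}
&v=A_{(0,a]}u+A_{(a,b]}x,\\
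&Q_t\alpha_t=0,\qquad \alpha_t+Q_t\alpha'_t=g_tv\qquad\text{for each }t,\\
&\Pi_0v+\sum_tf_t\alpha_t=\binom0y .
\end{aligned}\tag{9}$$
There are $O(n)$ unknowns and equally many equations.

Read the middle line over $\mathbb F_p$. If $p\mid Q_t$, it says that $\alpha_t=g_tv$ and leaves $\alpha'_t$ free. If $p\nmid Q_t$, it says that $\alpha_t=0$ and determines $\alpha'_t$. For $p\mid q$, we have $p\mid Q_t$ exactly when $t\le k_q$. So in every characteristic, the left side of the last line is $\Pi_pv$. Thus (9) has the same relation as (8).

Over $\mathbb Q$, all unknowns are uniquely determined by $x$, so (9) is regular. Finally, apply Lemma 6, marking each unknown $\alpha_t$ and each equation containing $g_t$. The marked lengths sum to $O(\sum_t\log Q_t)=O(n\beta)$. The result is a regular system of size $(O(n),O(\beta))$ with the same relations. ∎

## 8. Proof of Theorem A

**Theorem 12.** For any integer matrix $A$ of size $(n,\beta)$, tables for all the functions $p\mapsto\pi_p(j)$ can be computed in expected time $\tilde O(n^\omega\beta)$. Each table has weight $O(n^{\omega-1}\beta)$.

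*Proof.* Append the identity to make $A$ primitive.

Suppose first that $n<\nu$. Gaussian elimination gives the rational pivots and the minors $\Delta_j=|\det A[I_j^0,[j]]|$. Their product $Q$ has length $O(\beta)$, since $\nu$ is fixed. By Lemma 3, primes not dividing $Q$ have the rational pivots. Lemma 4 handles the others.

Now let $n\ge\nu$. Split the columns into at most $\nu$ blocks of width at most $\lceil n/\nu\rceil$, and put $r=3\lceil n/\nu\rceil$. For each block $(a,b]$, proceed as follows.

1. Compute the maps $\sigma_p$ and the system of Proposition 11.
2. Compress this system by Proposition 8, with parameters $r$ and $m=\Theta(n)$, $m\ge r$. This gives an integer $s$ of length $O(\nu\beta)$ and a system with $m'\le3r$ unknowns.
3. Recursively compute the tables for its bordered matrix $G$. This matrix has size $(24n/\nu,O(\nu\beta))$, with an implied constant independent of $\nu$.
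4. If $s>1$, apply Lemma 4 to $A$ modulo $s$. This gives $\pi_p(a+j)$ for all primes $p\mid s$, in time $\tilde O(n^\omega\nu\beta)$.

Write $\pi^G_p$ for the pivots of $G$. For every $p\nmid s$, including $p=0$, Propositions 8 and 11 and Lemma 5 give
$$\pi_p(a+j)=\sigma_p^{-1}\bigl(\pi^G_p(m'+j)-m'\bigr).$$
So the table for column $a+j$ is obtained by merging three tables: the table for $\sigma_p$, the table for column $m'+j$ of $G$, and the table from step 4. This proves correctness.

Let $w(n,\beta)$ be the largest possible weight of one returned table. Then
$$w(n,\beta)\le w(cn/\nu,c\nu\beta)+O(n\beta).$$
We have $n\beta\le n^{\omega-1}\beta$. By (5), the latter quantity at least halves from a call to each of its subcalls. Hence $w(n,\beta)=O(n^{\omega-1}\beta)$, and the merges for all columns take time $\tilde O(n^\omega\beta)$.

For fixed $\nu$, steps 1, 2 and 4 also take expected time $\tilde O(n^\omega\beta)$. All size bounds hold whatever the random choices. This is the recursion of Section 6, so the total expected time is $\tilde O(n^\omega\beta)$. ∎

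The matrix of Lemma 1 has size $(N,\lceil\log2N\rceil)$. Theorem 12 computes its tables in expected time $\tilde O(N^\omega)$, and their total weight is $\tilde O(N^\omega)$. Lemma 1 converts them into an atlas within the same bound. This proves Theorem A. ∎
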